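# How Many Modes Survive a Curved Spacetime Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Structured light is distorted when it crosses a gravitational field. Exirifard, Culf and Karimi computed the distortion to first order in the Riemann tensor. They suggested that coherence is lost in practice when this order fails, because the receiver cannot know every derivative of the curvature. Here we give the distortion operator to all orders in the curvature, with a proved error bound, for scalar and Maxwell fields along any null geodesic, and we determine where decoherence actually begins. Suppose that the Riemann tensor and its first $n$ covariant derivatives are known on the geodesic. Then the largest quantum alphabet that the transverse modes of one photon of frequency $\omega$ can carry is of order $\omega^{2(n+1)/(n+3)}$. Our operator attains this size. For asymptotically larger paraxial alphabets, the worst-case fidelity of every encoding and decoding tends to zero. The bound holds in every background geometry, and for plane-wave backgrounds it is forced by exact vacuum solutions.

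## Introduction

A photon can carry a large alphabet in its transverse modes, provided that the receiver can undo what the channel does to them. On a link through space, part of the channel is the geometry itself. Exirifard, Culf and Karimi [1] described its action by operators that are linear in the Riemann tensor along the ray. Related perturbative calculations treat the field of the Earth [2] and gravitational waves [3]. The operators of Ref. [1] apply while the accumulated correction is small, and they come without an error bound. Beyond that regime, Ref. [1] argues tentatively for a practical gravitational decoherence: the correction would require all derivatives of the curvature, which nobody can know.

Several methods go beyond first order. Gaussian beams approximate exact high-frequency waves in Lorentzian geometries [4,5], and they have been developed rigorously for Maxwell's equations in inhomogeneous media [6]. Uzun [7] propagates beams in a general spacetime with the metaplectic operator of the Jacobi equation. Expansions of semiclassical wavepackets to all orders are known for the Schrödinger equation [8,9]. These works approximate propagation in a known geometry. They do not say how much can be transmitted when the geometry is only partly known, nor whether quantum error correction, for example with grid codes [10], can make up for the missing data. Coding theorems for uncertain quantum channels [11] give general formulas for many uses, but do not answer this question for a pulse of light.

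Here we answer it. Theorem 1 replaces the operator of Ref. [1] by unitary operators that need no weak-field assumption and remain accurate on alphabets that grow with frequency. Its proof uses standard semiclassical tools, and for a fixed mode at lowest order it is the Gaussian-beam approximation of Refs. [4,5,7]. Theorem 2 is the principal new result. It shows that no scheme using the same curvature data can beat these operators by more than a constant factor in alphabet size. To our knowledge, neither this converse nor the resulting scaling law has appeared before. Theorem 3 shows that what is lost at the threshold is phase coherence.

## Results and Discussion

We set $c=\hbar=1$, fix a unit of length, and write $h=1/\omega\le1$. Alice and Bob are joined by a segment of a null geodesic $\gamma$. In null Fermi coordinates [12] the metric is

$$
g=2dx^+dx^-+dx^adx^a-R_{+\bar a+\bar b}\,x^{\bar a}x^{\bar b}(dx^+)^2+\dots,\tag{1}
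$$

where $a\in\{1,2\}$ and $\bar a\in\{-,1,2\}$. The omitted terms are cubic in $x^{\bar a}$, or are quadratic and multiply other differentials. We put

$$
s=x^-,\qquad t=x^+-s/2,\qquad x=(x^1,x^2),\qquad y=(s,x).
$$

Thus $\gamma$ is the line $y=0$, and $t$ is an affine parameter on it. Alice is at $t=0$ and Bob is at $t=T$.

We consider smooth metrics on $[0,T]\times\mathbb R^3$ that have bounded derivatives and uniformly spacelike slices, and that differ from the flat metric by $O(|y|^2)$. A thin tube around a null geodesic segment of any spacetime can be extended to such a metric, and the extension affects only our error terms. A family of metrics is *bounded* if these bounds hold uniformly. No component of the curvature is assumed small.

Fix $n\ge0$ and put $d=n+3$. We say that $g'$ has *the same $n$-jet* as $g$ if $g'-g=O(|y|^d)$. The Taylor coefficients of order $k$ of a Fermi metric are universal polynomials in $R,\dots,\nabla^{k-2}R$ on $\gamma$. The condition therefore expresses that the Riemann tensor and its first $n$ covariant derivatives agree along $\gamma$ in the parallel frame.

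The carrier is a massless scalar field or one helicity of the Maxwell field. Alice launches the wavepacket $\varphi\otimes f$, where

$$
\varphi(s)=(\omega/\pi)^{1/4}e^{i\omega s-\omega s^2/2}.
$$

The message $f(x)$ lies in the span $\mathcal H_N$ of the Hermite–Gauss modes of total order less than $N$, with envelope $e^{-\omega|x|^2/2}$. Other fixed numerical factors in these envelopes change only the constants below. We have $\dim\mathcal H_N=N(N+1)/2$, and the width and divergence of the beam are at most of order

$$
\rho=(N/\omega)^{1/2},\qquad 1\le N\le\omega .
$$

An alphabet is *paraxial* if $\rho\to0$ as $\omega\to\infty$. We solve the exact field equations and denote by $\mathcal T_gf\in L^2(\mathbb R^3)$ the positive-frequency amplitude that Bob receives. Supplementary Note 2 gives the precise definition.

**The distortion operator:** Let $\eta=(1+\sigma,p)$ be the momentum conjugate to $(s,x)$, in units of $\omega$. Write $z=(z_\perp,z_\parallel)$, with $z_\perp=(x,p)$ and $z_\parallel=(s,\sigma)$. Null rays near $\gamma$ are generated by the Hamiltonian

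$$
H_g(t,z)=\tfrac12|p|^2+\tfrac12R_{+\bar a+\bar b}(t)\,y^{\bar a}y^{\bar b}+O(|z|^3).\tag{2}
$$

Let $H^{(n)}$ be its Taylor polynomial in $z$ of degree $n+2$, smoothly cut off outside a fixed neighbourhood of $z=0$. It depends only on the $n$-jet. With $\mathrm{Op}$ denoting Weyl quantisation, define the time-ordered exponential

$$
W_n=\mathrm T\exp\Big(-i\omega\int_0^T\mathrm{Op}(H^{(n)})\,dt\Big).
$$

**Theorem 1.** *For every bounded family of metrics with a common $n$-jet there is a constant $C$ such that, for every member $g$, every $N\le\omega$ and every unit vector $f\in\mathcal H_N$,*

$$
\|\mathcal T_gf-W_n(\varphi\otimes f)\|\le C\big(\omega\rho^{\,n+3}+\rho\big).\tag{3}
$$

The proof is in Supplementary Note 2. For $n=0$ the error is $O(N^{3/2}\omega^{-1/2})$, the cutoff can be dropped, and the operator has a closed form. Let $S$ be the $4\times4$ transfer matrix of the Jacobi equation $\ddot x^a=-R_{+a+b}x^b$. Let $\mu(S)$ be its metaplectic operator, which is the Collins diffraction integral [13]. Let $X(t)$ solve

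$$
\ddot X^a+R_{+a+b}X^b=-R_{+a+-},\qquad X(0)=\dot X(0)=0 .
$$

Then, with $X$ and $\dot X$ evaluated at $T$,

$$
W_0(\varphi\otimes f)=\varphi(s)\,e^{\,i\omega\left(s\dot X\cdot x-s^2\Theta/2\right)}\,\big(\mu(S)f\big)(x-sX),\tag{4}
$$

$$
\Theta=X\cdot\dot X+\int_0^T\big(R_{+a+-}X^a+R_{+-+-}\big)\,dt .
$$

This remains valid through conjugate points. In vacuum, its term linear in the curvature consists of the operator $\mathcal O^\omega$ of Ref. [1] and the $x^-$-dependent part of $\mathcal Q_U^\omega$. The remaining terms of Ref. [1] are $O(\rho)$ on our wavepackets. The failure of first-order perturbation theory therefore causes no decoherence. The Riemann tensor on $\gamma$, without any transverse derivative, still determines the correction.

**The onset of decoherence:** We now allow Alice and Bob any quantum code. A code of dimension $K$ consists of an encoder and a decoder:

- The encoder has Kraus operators $V_i:\mathbb C^K\to\mathcal H_N$, with $\sum_iV_i^\dagger V_i=1$.
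- The decoder has Kraus operators $D_{ik}:L^2(\mathbb R^3)\to\mathbb C^K$, with $\sum_kD_{ik}^\dagger D_{ik}\le1$ for each $i$.

Alice may thus send Bob the classical label $i$ for free. The entanglement fidelity [14] is

$$
\mathcal F(g)=\frac1{K^2}\sum_{i,k}\big|\mathrm{Tr}(D_{ik}\mathcal T_gV_i)\big|^2 .
$$

Let $\zeta=x^1+ix^2$, and let $\theta_0(y)$ be a cutoff of small support that equals one near $\gamma$. Consider the metrics

$$
g_\xi=g+\theta_0(y)\sum_{l=1}^3b_l(x^+)\,\mathrm{Re}\big(\bar\xi_l\,\zeta^{d}\big)\,(dx^+)^2,\qquad \xi\in\mathbb C^3\simeq\mathbb R^6,\tag{5}
$$

where $b_1,b_2,b_3$ are smooth bumps supported away from Alice and Bob. These metrics do not depend on $\omega$, and all have the same $n$-jet as $g$. Define

$$
M_n=\omega^{2-4/d}=\omega^{2(n+1)/(n+3)}.
$$

**Theorem 2.** *For every $g$ and $n$ there are bumps $b_l$ with the following property. For every sufficiently small $\Lambda>0$ there is a constant $C$ such that, for all $N\le\omega$, all $K$ and all codes,*

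$$
\big(\mathbb E_\xi\,\mathcal F(g_\xi)\big)^{1/2}\le C\Big(\frac{M_n}{K}\Big)^{1/2}+C\big(\rho+\omega^{-1/12}\big),\tag{6}
$$

*where $\xi$ is uniform in $[-\Lambda,\Lambda]^6$.*

The proof is in Supplementary Note 4. Its idea is that averaging over $\xi$ acts as an unread measurement of the ray's position and direction. Near $\gamma$ this measurement is weak, but only about $M_n$ modes fit there. Farther out there are many more modes, but the measurement resolves cells that hold fewer than $M_n$ of them.

**Corollary.** *Let $\mathcal G$ be any bounded family of metrics with the same $n$-jet as $g$ that contains the family (5).*

*(a) For every $\epsilon>0$ there is $c>0$ such that, for large $\omega$, one paraxial code with $K\ge cM_n$ has $\mathcal F\ge1-\epsilon$ throughout $\mathcal G$.*

*(b) For any paraxial codes with $K/M_n\to\infty$ as $\omega\to\infty$, one has $\inf_{\mathcal G}\mathcal F\to0$.*

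*Proof.* For (a), take $N=\lfloor c'\omega^{1-2/d}\rfloor$ and use all of $\mathcal H_N$. Bob applies $W_n^{-1}$ and projects onto $\varphi\otimes\mathcal H_N$. The error in (3) is at most $C(c'^{\,d/2}+\rho)$, which is small for small $c'$ and large $\omega$. Part (b) follows from (6). ∎

Knowing the Riemann tensor on the ray thus supports an alphabet of order $\omega^{2/3}$. One derivative raises this to $\omega$, and two raise it to $\omega^{6/5}$.

The vacuum field equations do not remove the obstruction. A metric $2dx^+dx^-+dx^adx^a+V(x^+,x)(dx^+)^2$ is Ricci-flat exactly when $V$ is harmonic in $x$, and $\mathrm{Re}(\bar\xi_l\zeta^d)$ is harmonic. Hence, if $g$ is Minkowski space or any vacuum plane wave near $\gamma$, every $g_\xi$ is an exact vacuum solution in a fixed tube around the link.

**What is lost at the threshold:** Let $|z_\perp\rangle$ be the fundamental Gaussian mode displaced to position $x$ and direction $p$.

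**Theorem 3.** *Fix $0<\epsilon\le1$ and put $\delta=(\epsilon\,\omega^{-1/2})^{1/(n+2)}$. For $\omega$ large, $|z_\perp|\le\delta$, and $g$ in a bounded family with a common $n$-jet,*

$$
\mathcal T_g|z_\perp\rangle=e^{-i\omega\Phi_g(z_\perp)}\,W_n\big(\varphi\otimes|z_\perp\rangle\big)+O(\epsilon+\delta).\tag{7}
$$

*Here $\Phi_g$ is the integral of $H_g-H^{(n)}$ along the $H^{(n)}$-trajectory that starts at $(z_\perp,0)$.*

The proof is in Supplementary Note 3. Alice can choose $z_\perp$ from a lattice of spacing $L\omega^{-1/2}$ in this ball. Bob applies $W_n^{-1}$ and makes the coherent-state measurement. He identifies the lattice point with an error that is small when $L$ is large and $\epsilon$ is small, whatever the unknown phase is. This transmits of order $\omega^{2(n+1)/(n+2)}$ classical messages, far more than $M_n$. Between the two sizes, beams can be told apart although no code preserves their superpositions. This is a precise form of the decoherence anticipated in Ref. [1].

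**de Sitter and anti de Sitter spacetime geometries:** Here $R_{+a+b}=R_{+a+-}=0$, and $R_{+-+-}$ is constant. Equation (4) reduces to free diffraction of $f$, multiplied by the chirp $\exp(-i\omega TR_{+-+-}s^2/2)$. The phase whose growth limits the perturbative treatment in Ref. [1] is the first term of this exponential. It acts on $\varphi$ alone and can be removed.

**Schwarzschild spacetime geometry:** Let $m$ be the Schwarzschild radius. Take a ray of unit conserved energy and impact parameter $b$, with orbit $r(t),\phi(t)$. Its tidal matrix is

$$
R_{+a+b}=\frac{3mb^2}{2r^5}\,\mathrm{diag}(-1,1),
$$

with the first axis in the orbital plane. The Jacobi equation has the solution $r\dot r$ in that plane, and the solutions $r\cos\phi$ and $r\sin\phi$ normal to it, as in the classical treatment of the spherical lens [15]. Thus $S$ follows by quadrature. Theorem 1 applies to every finite exterior segment, including rays that circle the black hole.

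The following thin-lens estimate indicates the scales; it is not part of the theorems. A beam of radius $w$ acquires a phase of about $(2m\omega/k)(w/b)^k$ from the multipole of degree $k$. Take a wavelength of 657 nm, a waist of 1 m at one astronomical unit from the Sun, and $b=2R_\odot$. Then $w\approx31$ km at the Sun. The quadratic phase is about 14 rad, far outside first-order theory. The cubic phase omitted from Eq. (4) is about $2\times10^{-4}$ rad.

## Conclusion

We have extended the gravitational distortion operator to all orders in the curvature and shown that it makes optimal use of the available data, up to a constant factor in alphabet size. With $n$ known derivatives of the Riemann tensor, that size is of order $\omega^{2(n+1)/(n+3)}$.

The result concerns a single pulse with a fixed temporal profile. A pilot beam can evade the bound by supplying further information about the geometry. Our constants depend on the link and have not been evaluated. We have not proved that the classical exponent following Theorem 3 is optimal, and we have shown that the metrics in Theorem 2 can be taken to be vacuum only for plane-fronted wave backgrounds.

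## Supplementary Note 1: Operator estimates

Throughout, $\lesssim$ hides constants that are uniform in $\omega$, $N$, the code and the bounded family. Symbols are smooth and have bounded derivatives. We use $\{a,b\}=\partial_\eta a\cdot\partial_yb-\partial_ya\cdot\partial_\eta b$. For a sufficiently large fixed integer $J_0$, set

$$
|a|_m=\max_{m\le|\nu|\le m+J_0}h^{(|\nu|-m)/2}\sup|\partial^\nu a| .
$$

We need the following standard facts of the Weyl calculus [16,17]. First, $\|\mathrm{Op}(a)\|\lesssim|a|_0$. Second, the remainder after $m$ terms of the Moyal expansion of $\mathrm{Op}(a)\mathrm{Op}(b)$ has norm $\lesssim h^m|a|_m|b|_m$. In particular,

$$
\|\mathrm{Op}(a)\mathrm{Op}(b)-\mathrm{Op}(ab)\|\lesssim h|a|_1|b|_1,\tag{S1}
$$

$$
\big\|\tfrac ih[\mathrm{Op}(a),\mathrm{Op}(b)]-\mathrm{Op}(\{a,b\})\big\|\lesssim h^2|a|_3|b|_3 .\tag{S2}
$$

On the transverse space we also use anti-Wick quantisation,

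$$
\mathcal A(b)=\int b(z_\perp)\,|z_\perp\rangle\langle z_\perp|\,d\lambda,\qquad d\lambda=\frac{d^4z_\perp}{(2\pi h)^2}.
$$

It satisfies $\mathcal A(1)=1$ and

$$
\|\mathcal A(b)f\|^2\le\langle f,\mathcal A(|b|^2)f\rangle,\qquad\|\mathcal A(b)-\mathrm{Op}(b)\|\lesssim h|b|_2 .\tag{S3}
$$

Put $Z=\mathrm{Op}(z)$. For $h^{1/2}\le\rho\le1$, call $u$ *$\rho$-localised* if $\|Z^\nu u\|\le C_\nu\rho^{|\nu|}$ for all $\nu$. Expressing $Z$ in ladder operators shows that $\varphi\otimes f$ is $\rho$-localised for every unit $f\in\mathcal H_N$.

**Lemma 1.** *Let $u$ be $\rho$-localised.*

*(a) If a symbol $c$ is $O(|z|^m)$, then $\|\mathrm{Op}(c)u\|\lesssim\rho^m$.*

*(b) If a real symbol $H(t,z)$ is $O(|z|^2)$, the propagator of $ih\partial_t=\mathrm{Op}(H)$ keeps $u$ $\rho$-localised on $[0,T]$.*

*Proof.* Taylor's formula gives $c=\sum_{|\nu|=m}z^\nu c_\nu$ with symbols $c_\nu$. Move the factors $z_i$ out one at a time, using the exact identity

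$$
\mathrm{Op}(z_ib)=\mathrm{Op}(b)Z_i+\tfrac{ih}2\mathrm{Op}(\{b,z_i\}).\tag{S4}
$$

This writes $\mathrm{Op}(c)$ as a sum of terms $h^k\mathrm{Op}(c')Z^\nu$, with symbols $c'$, $|\nu|\le m$ and $|\nu|+2k\ge m$. Since $h\le\rho^2$, part (a) follows.

For (b), put $P_k=\max_{|\nu|\le k}\rho^{-|\nu|}\|Z^\nu u\|$. The commutator $[Z^\nu,\mathrm{Op}(H)]$ is a sum of terms $h^j\mathrm{Op}(\partial^jH)Z^{\nu'}$ with $j\ge1$ and $|\nu'|=|\nu|-j$. Applied to $u$, each has norm $\lesssim h\rho^{|\nu|}P_{|\nu|}$. For $j=1$ this follows from $\partial H=O(|z|)$ and (S4). For $j\ge2$ it follows from $h^{j-1}\le\rho^j$. Duhamel's formula and Gronwall's inequality now bound every $P_k$. ∎

## Supplementary Note 2: Distortion of scalar and U(1) gauge fields

Let $\alpha$, $\beta$ and $q_{ij}$ be the lapse, shift and spatial metric, let $q=\det q_{ij}$, and let $\mathcal L_\beta$ be the Lie derivative. For a scalar field $\psi$, put $v=\nabla\psi$ and $\pi=(\sqrt q/\alpha)(\partial_t-\beta\cdot\nabla)\psi$. The wave equation becomes

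$$
(\partial_t-\mathcal L_\beta)v=\nabla\big(\alpha\pi/\sqrt q\big),\qquad(\partial_t-\mathcal L_\beta)\pi=\partial_i\big(\alpha\sqrt q\,q^{ij}v_j\big).
$$

For the Maxwell field, the densities $F_\pm=\sqrt q\,(\mathbf E\pm i\mathbf B)$ of the fields seen by the normal observers obey

$$
(\partial_t-\mathcal L_\beta)F_\pm=\mp i\,\mathrm{curl}(\mathsf MF_\pm),\qquad\mathsf M_{ij}=\alpha q_{ij}/\sqrt q .
$$

The positive-frequency parts of $F_\pm$ are the two helicities. The constraints $\mathrm{curl}\,v=0$ and $\mathrm{div}\,F_\pm=0$ are preserved in time.

Each of these systems has the form

$$
ih\partial_t\Psi=\big(A^j(-ih\partial_j)+hB\big)\Psi,\tag{S5}
$$

where $A^j$ depends on the metric and $B$ is linear in its first derivatives. The systems are symmetric hyperbolic, with symmetrisers $\mathrm{diag}(\alpha\sqrt q\,q^{ij},\alpha/\sqrt q)$ and $\mathsf M$ respectively. The usual energy estimate therefore applies. An approximate solution with residual $\mathcal R$ differs in $L^2$ from the exact one by at most a constant times the initial error plus $h^{-1}\int\|\mathcal R\|\,dt$.

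In each case the matrix $A^j\eta_j$ has the simple eigenvalue

$$
H_g=\alpha\,(q^{ij}\eta_i\eta_j)^{1/2}-\beta\cdot\eta .
$$

Equivalently, the covector $k=-H_g\,dt+\eta\cdot dy$ is null. Its components are $k_+=-H_g$, $k_-=1+\sigma+H_g/2$ and $k_a=p_a$. Substitution in the inverse of (1) gives Eq. (2).

Let $\mathbf e_0(\eta)$ be a smooth unit eigenvector for this eigenvalue in the flat metric, defined near $\eta=(1,0,0)$. Let $E$ be the Fourier multiplier $\mathbf e_0(\eta)$ times a cutoff that equals one near this point. Alice's data are $\Psi(0)=E(\varphi\otimes f)$, which satisfy the constraints exactly. We define

$$
\mathcal T_gf=E^\dagger\Psi(T).
$$

Near $z=0$, extend $\mathbf e_0$ to an eigenvector $\mathbf e$ that depends smoothly on $g(t,y)$ and $\eta$. Multiply $\mathbf e$ by a cutoff in $z$. Multiply $H_g$ by a larger cutoff that equals one on the support of the first. We keep the same names, and we write $U_g(t)$ for the unitary propagator of $\mathrm{Op}(H_g)$, with $U_g=U_g(T)$.

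**Lemma 2.** *If $u_0=\varphi\otimes f$ is $\rho$-localised, then $\|\mathcal T_gf-U_gu_0\|\lesssim\rho$.*

*Proof.* Insert $\Psi_{\rm app}=\mathrm{Op}(\mathbf e)U_g(t)u_0$ into (S5). The principal symbol of the residual vanishes, because $\mathbf e$ is an eigenvector. The residual is therefore $\big(h\,\mathrm{Op}(c)+O(h^2)\big)U_g(t)u_0$.

The symbol $c$ consists of Poisson brackets, $\partial_t\mathbf e$, $B\mathbf e$ and $(\partial_jA^j)\mathbf e$. Each of these terms contains a first derivative of the metric or of a cutoff. All such derivatives vanish at $z=0$, so $c=O(|z|)$. By Lemma 1 the residual is $O(h\rho)$.

The symbols of $E-\mathrm{Op}(\mathbf e)$ and $E^\dagger\mathrm{Op}(\mathbf e)-1$ also vanish at $z=0$, up to $O(h)$. The errors at the two ends are thus $O(\rho)$, and the energy estimate completes the proof. ∎

In particular $\mathcal T_g$ is an isometry on $\mathcal H_N$ up to $O(\rho)$. The same bound covers the part of the field that is converted to negative frequencies.

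*Proof of Theorem 1.* We have $H_g-H^{(n)}=O(|z|^d)$. Duhamel's formula and Lemma 1 give

$$
\|(U_g-W_n)u_0\|\le h^{-1}\int_0^T\big\|\mathrm{Op}(H_g-H^{(n)})U_g(t)u_0\big\|\,dt\lesssim\rho^d/h .
$$

Adding the error of Lemma 2 proves (3). ∎

For $n=0$, the part of the quadratic Hamiltonian removed by the cutoff can be written as $\sum_{|\nu|=m}z^\nu c_\nu$ with symbols $c_\nu$, for any $m\ge3$. By the same argument, dropping the cutoff costs $O(\omega\rho^m)$.

The quadratic Hamiltonian does not contain $\sigma$. For each $s$ it therefore describes a forced oscillator in $x$, whose classical solution from rest is $sX$. If $f_t$ solves the unforced Schrödinger equation, substitution shows that the forced one is solved by

$$
e^{\,i\omega[s\dot X\cdot(x-sX)+s^2I]}f_t(x-sX),
$$

$$
\dot I=\tfrac12|\dot X|^2-\tfrac12R_{+a+b}X^aX^b-R_{+a+-}X^a-\tfrac12R_{+-+-},\qquad I(0)=0 .
$$

Integrating $|\dot X|^2$ by parts gives Eq. (4).

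## Supplementary Note 3: Unknown curvature as a phase screen

Let $\theta$ be a smooth, radial, nonincreasing function that equals one on the unit ball and vanishes outside the ball of radius two. Let $H_0$ and $H_1$ be real, compactly supported symbols that are $O(|z|^2)$, with propagators $U_0$ and $U_1$. Let $\kappa_t$ be the flow of $H_0$, and put $\Delta=H_1-H_0$.

**Lemma 3.** *Suppose that $|\partial^\nu\Delta|\lesssim\varepsilon|z|^{\max(d-|\nu|,0)}$ with $\varepsilon\le1$, and that*

$$
h^{1/3}\le\delta\le1,\qquad h^{1/2}\le\ell\le\delta,\qquad\varepsilon\,\delta^{d-1}\lesssim h/\ell .
$$

*Let $\chi(z_\perp)$ be supported in $|z_\perp|\le2\delta$, with $|\partial^\nu\chi|\lesssim\delta^{-|\nu|}$. Then, for every unit $f\in L^2(\mathbb R^2)$,*

$$
U_1\big(\varphi\otimes\mathcal A(\chi)f\big)=U_0\big(\varphi\otimes\mathcal A(\chi e^{-i\Phi/h})f\big)+O(h^{1/2}/\ell),\tag{S6}
$$

*where $\Phi(z_\perp)=\int_0^T\Delta\big(t,\kappa_t(z_\perp,0)\big)\,dt$.*

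*Proof.* Define

$$
\tilde\chi=\chi(z_\perp)\,\theta(z_\parallel/\delta),\qquad\Phi_t(z)=\int_0^t\Delta(t',\kappa_{t'}z)\,dt',\qquad a_t=\big(\tilde\chi e^{-i\Phi_t/h}\big)\circ\kappa_t^{-1}.
$$

The flow fixes $z=0$, and both it and its inverse have bounded derivatives. On the support of $\tilde\chi$ we therefore have

$$
|\partial^\nu\Phi_t|/h\lesssim\varepsilon\delta^{d-|\nu|}/h\lesssim\ell^{-|\nu|}\qquad(|\nu|\ge1).
$$

Hence $a_t$ is supported in $|z|\lesssim\delta$ and satisfies $|a_t|_m\lesssim\ell^{-m}$. It solves $\partial_ta+\{H_0,a\}=-i\Delta a/h$. It follows that the time derivative of $U_1(t)^{-1}\mathrm{Op}(a_t)U_0(t)$ has the same norm as

$$
\Big(\tfrac ih[\mathrm{Op}(H_0),\mathrm{Op}(a)]-\mathrm{Op}(\{H_0,a\})\Big)+\tfrac ih\Big(\mathrm{Op}(\Delta)\mathrm{Op}(a)-\mathrm{Op}(\Delta a)\Big).
$$

The first bracket is $O(h^2/\ell^3)$ by (S2). For the second, split $\Delta$ with a cutoff $\theta(z/C\delta)$ that equals one near the support of $a_t$.

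- The inner part contributes $O(\varepsilon\delta^{d-1}/\ell)=O(h/\ell^2)$, by (S1).
- For the outer part, all terms of the Moyal expansion vanish. It contributes $O\big(h^{-1}(h/\delta\ell)^m\big)$ for every $m$. This is $O(h)$ for $m=12$, since $h/\delta\ell\le h^{1/6}$.

Thus $U_1\mathrm{Op}(\tilde\chi)=\mathrm{Op}(a_T)U_0+O(h/\ell^2)$. The same calculation with $\Delta=0$ and initial symbol $\tilde\chi e^{-i\Phi_T/h}$ gives $\mathrm{Op}(a_T)U_0=U_0\mathrm{Op}(\tilde\chi e^{-i\Phi_T/h})+O(h/\ell^2)$.

It remains to remove the longitudinal variables. Let $b$ be $\tilde\chi$ or $\tilde\chi e^{-i\Phi_T/h}$. We can write

$$
b(z)-b(z_\perp,0)=s\,c_1+\sigma c_2,\qquad|c_i|_m\lesssim\ell^{-m-1}.
$$

Since $\|Z_\parallel\varphi\|\lesssim h^{1/2}$, Eqs. (S4) and (S3) give

$$
\mathrm{Op}(b)(\varphi\otimes f)=\varphi\otimes\mathcal A\big(b(\cdot,0)\big)f+O(h^{1/2}/\ell).
$$

Combining the three identities proves (S6). ∎

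*Proof of Theorem 3.* Apply Lemma 3 with $H_0=H^{(n)}$, $H_1=H_g$, $\varepsilon=1$, $\ell=h^{1/2}/\epsilon$ and $\chi=\theta(\cdot/\delta)$. Its hypotheses hold for small $h$, because $\delta^{d-1}=h/\ell$ and $d\ge3$.

For a function $b$ with Lipschitz constant $O(1/\ell)$, the first inequality in (S3) gives

$$
\mathcal A(b)|z_\perp\rangle=b(z_\perp)|z_\perp\rangle+O(h^{1/2}/\ell).
$$

Use this for $b=\chi$ and $b=\chi e^{-i\Phi/h}$. The state $\varphi\otimes|z_\perp\rangle$ is $\delta$-localised, so Lemma 2 adds $O(\delta)$. This proves (7). ∎

## Supplementary Note 4: On gravitational decoherence

This note proves Theorem 2. We write $H_\xi$, $U_\xi$ and $\kappa^\xi_t$ for the Hamiltonian, propagator and flow of $g_\xi$. We may assume that $h$ is small.

**Step 1: The unknown parameters resolve the ray.** Adding $V(dx^+)^2$ to the metric changes the Hamiltonian by $-\frac12V(1+O(|z|))+O(V^2)$. Consequently

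$$
\nabla_\xi H_\xi=-\tfrac12\big(b_l(t)\zeta^d\big)_{l=1}^3+O(|z|^{d+1}),\qquad\nabla_\xi^2H_\xi=O(|z|^{2d}).
$$

Define a map $G_\xi:\mathbb R^4\to\mathbb C^3$ by

$$
G_\xi(z_\perp)=\int_0^T(\nabla_\xi H_\xi)\big(t,\kappa_t^\xi(z_\perp,0)\big)\,dt .
$$

By Eq. (2), the linearised flow is independent of $\xi$, keeps $s=0$, and moves $x$ by the Jacobi equation. Let $\zeta_t(z_\perp)$ be the value of $x^1+ix^2$ along that Jacobi field. As $\delta\to0$, the maps $\delta^{-d}G_\xi(\delta\,\cdot)$ converge to

$$
G^0(z_\perp)=-\tfrac12\Big(\int b_l(t)\,\zeta_t(z_\perp)^d\,dt\Big)_{l=1}^3 .
$$

The convergence is in $C^2$ on compact sets and is uniform in $\xi$.

Choose three distinct times $t_l\in(0,T)$ so close together that no two are conjugate. Any two of the real-linear maps $\zeta_{t_l}$ then form an isomorphism $\mathbb R^4\to\mathbb C^2$. At any $z_\perp\ne0$, at most one $\zeta_{t_l}$ vanishes. The $d$-th powers of two nonvanishing ones are local coordinates there. Hence $(\zeta_{t_l}^d)_{l=1}^3$ is an immersion away from the origin.

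Take $b_l$ to be a narrow bump of unit integral at $t_l$. Being an immersion on a compact set is an open condition in $C^1$, so $G^0$ is an immersion on $\frac12\le|z_\perp|\le2$.

It follows that there is $\delta_*\in(0,1]$ with the following property. For $\delta\le\delta_*$, the shell $\delta/2\le|z_\perp|\le2\delta$ is covered by a bounded number of balls, on each of which

$$
|G_\xi(z_\perp)-G_\xi(z_\perp')|\ge c\,\delta^{d-1}|z_\perp-z_\perp'| .
$$

Therefore, for all $a\in\mathbb R^6$ and $\tau>0$,

$$
\mathrm{vol}\big\{z_\perp\text{ in the shell}:|G_\xi(z_\perp)-a|\le\tau\big\}\lesssim(\tau/\delta^{d-1})^4 .\tag{S7}
$$

**Step 2: A seminorm.** Fix the code. For a family $B=(B_\xi)$ of operators from $\mathcal H_N$ to $L^2(\mathbb R^3)$, define

$$
\|B\|_*^2=\mathbb E_\xi\,K^{-2}\sum_{i,k}\big|\mathrm{Tr}(D_{ik}B_\xi V_i)\big|^2 .
$$

This is a seminorm, and the left side of (6) is $\|\mathcal T\|_*$.

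If $\sum_kD_k^\dagger D_k\le1$, the singular value decomposition of an operator $Y$ and the triangle inequality give

$$
\sum_k|\mathrm{Tr}(D_kY)|^2\le\|Y\|_1^2 .\tag{S8}
$$

This is the inequality behind the Schmidt-number bound on fidelity [18]. Since $V_i$ has rank at most $K$ and $\sum_i\|V_i\|_2^2=K$, it implies

$$
\|B\|_*\le\sup_\xi\|B_\xi\| .\tag{S9}
$$

We also have $\|\mathcal A(b)V_i\|_1\le\int|b|\,\|V_i^\dagger|z_\perp\rangle\|\,d\lambda$. The Cauchy–Schwarz inequality then yields

$$
\sum_i\|\mathcal A(b)V_i\|_1^2\le\int|b|\,d\lambda\int|b|\,Q\,d\lambda,\tag{S10}
$$

where $Q(z_\perp)=\sum_i\|V_i^\dagger|z_\perp\rangle\|^2$ satisfies $\int Q\,d\lambda=K$.

**Step 3: Decomposition into shells.** Put $\delta_j=2^jh^{1/d}$, so that $\delta_0^4/h^2=M_n$. Let $J$ be the largest index with $\delta_J\le\delta_*$. Define

$$
\chi_0=\theta(\cdot/\delta_0),\qquad\chi_j=\theta(\cdot/\delta_j)-\theta(\cdot/\delta_{j-1}),\qquad\chi_\infty=1-\theta(\cdot/\delta_J),
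$$

where $1\le j\le J$. These functions sum to one. Set $B^j_\xi f=U_\xi(\varphi\otimes\mathcal A(\chi_j)f)$.

By (S3), $\|\mathcal A(\chi_\infty)f\|^2\le\delta_J^{-2}\langle f,\mathcal A(|z_\perp|^2)f\rangle\lesssim\rho^2$ for unit $f\in\mathcal H_N$. Together with Lemma 2 and (S9), this gives

$$
\|\mathcal T\|_*\le\sum_{j=0}^J\|B^j\|_*+C\rho .\tag{S11}
$$

For the core, (S8) and (S10) give

$$
\|B^0\|_*^2\le K^{-1}\int\chi_0\,d\lambda\lesssim M_n/K .\tag{S12}
$$

**Step 4: One shell.** For $1\le j\le J$, choose

$$
\ell_j=2^{-j/4}\delta_0,\qquad\varepsilon_j=\frac{h}{\ell_j\delta_j^{d-1}}=2^{-j(d-5/4)}\le1 .
$$

Since $2^j\le1/\delta_0$ and $d\ge3$, we have $\ell_j\ge\delta_0^{5/4}\ge h^{5/12}$. Lemma 3 therefore applies with $(\delta,\ell,\varepsilon)=(\delta_j,\ell_j,\varepsilon_j)$.

Divide the parameter cube into equal cells whose side lies between $\Lambda\varepsilon_j$ and $2\Lambda\varepsilon_j$. In the cell centred at $\xi'$, write $\xi=\xi'+\varepsilon_jv$. Apply Lemma 3 with $H_0=H_{\xi'}$ and $H_1=H_\xi$. On the support of $\chi_j$ the resulting phase is

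$$
\Phi/h=v\cdot\tilde G+O(\varepsilon_j^2\delta_j^{2d}/h),\qquad\tilde G=\frac{G_{\xi'}}{\ell_j\delta_j^{d-1}} .
$$

The remainder is $O(h/\ell_j^2)$, and $\|\mathcal A(b)\|\le\sup|b|$. Hence $B^j_\xi$ differs in operator norm by $O(h^{1/2}/\ell_j)$ from

$$
\tilde B^j_\xi f=U_{\xi'}\big(\varphi\otimes\mathcal A(\chi_je^{-iv\cdot\tilde G})f\big).
$$

Within a cell, the isometry $f\mapsto U_{\xi'}(\varphi\otimes f)$ is fixed. We absorb it into the decoder and call the result $D'_{ik}$.

Choose $w\in C_c^\infty(\mathbb R^6)$ equal to one on $[-\Lambda,\Lambda]^6$. The average over the cell is bounded by $\Lambda^{-6}$ times the integral over all $v$ with weight $|w|^2$. Plancherel's theorem in $v$ gives

$$
\int|w(v)|^2\,\big|\mathrm{Tr}\big(D'_{ik}\mathcal A(\chi_je^{-iv\cdot\tilde G})V_i\big)\big|^2dv=(2\pi)^{-6}\int\big|\mathrm{Tr}\big(D'_{ik}\mathcal A(m_a)V_i\big)\big|^2da,
$$

where $m_a=\chi_j\,\hat w(a+\tilde G)$.

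By (S7), the part of the shell on which $|a+\tilde G|\le\tau$ has volume $O(\tau^4\ell_j^4)$. Since $\hat w$ decays rapidly, summing over dyadic values of $\tau$ gives

$$
\sup_a\int|m_a|\,d\lambda\lesssim\ell_j^4/h^2=2^{-j}M_n .
$$

In addition, $\int|m_a(z_\perp)|\,da\le\|\hat w\|_{L^1}$ for every $z_\perp$. Now sum over $k$ with (S8), sum over $i$ with (S10), and integrate over $a$. The result is at most $C\,2^{-j}M_nK$, uniformly in the cell. Dividing by $K^2$, averaging over the cells and using (S9), we obtain

$$
\|B^j\|_*\lesssim2^{-j/2}\Big(\frac{M_n}K\Big)^{1/2}+\frac{h^{1/2}}{\ell_j}.\tag{S13}
$$

**Step 5: Summation.** Both terms in (S13) form geometric series in $j$. The first sums to $O\big((M_n/K)^{1/2}\big)$. The second sums to $O(h^{1/2}/\ell_J)=O(h^{1/12})$. Inserting these bounds and (S12) into (S11) proves Eq. (6). ∎

## References

1. Q. Exirifard, E. Culf and E. Karimi, *Towards communication in a curved spacetime geometry*, arXiv:2009.04217.
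2. Q. Exirifard and E. Karimi, *Gravitational distortion on photon state at the vicinity of the Earth*, arXiv:2110.13990.
3. H. Wu, X. Fan and L. Chen, *How gravitational waves change photon orbital angular momentum quantum states*, arXiv:2504.16452.
4. J. Ralston, *Gaussian beams and the propagation of singularities*, MAA Stud. Math. **23**, 206 (1982).
5. J. Sbierski, Anal. PDE **8**, 1379 (2015).
6. S. C. Collingbourne, M. A. Oancea and J. Sbierski, *A mathematical description of the spin Hall effect of light in inhomogeneous media*, arXiv:2603.28697.
7. N. Uzun, *Gaussian beams and caustic avoidance in gravitational optics*, arXiv:2409.04659.
8. M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997).
9. G. A. Hagedorn and A. Joye, *Semiclassical dynamics with exponentially small error estimates*, arXiv:math-ph/9812025.
10. D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A **64**, 012310 (2001).
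11. I. Bjelaković, H. Boche and J. Nötzel, *Entanglement transmission and generation under channel uncertainty*, arXiv:0811.4588.
12. M. Blau, D. Frank and S. Weiss, Class. Quantum Grav. **23**, 3993 (2006).
13. S. A. Collins, J. Opt. Soc. Am. **60**, 1168 (1970).
14. B. Schumacher, Phys. Rev. A **54**, 2614 (1996).
15. C. C. Dyer, Mon. Not. R. Astron. Soc. **180**, 231 (1977).
16. M. Zworski, *Semiclassical Analysis* (American Mathematical Society, 2012), Chs. 4 and 13.
17. A. Bouzouina and D. Robert, Duke Math. J. **111**, 223 (2002).
18. B. M. Terhal and P. Horodecki, Phys. Rev. A **61**, 040301(R) (2000).
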